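# A short proof of the equivalence of the Dirichlet and Poisson–Dirichlet problems for boundaries of mixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandô proved that the $L^p$ Dirichlet problem, the $L^p$ Poisson–Dirichlet problem and the adjoint $L^{p'}$ Poisson-regularity problem are equivalent for degenerate elliptic operators on open sets with boundaries of mixed dimension. We give a short proof of the full theorem. The main step is pointwise: the local averages of a Poisson solution are dominated by one solution of the Dirichlet problem, whose boundary values are at most a constant times the area function of the data. The only elliptic regularity theory we quote is interior.

## 1. Introduction

### 1.1. Setting and theorem

We use the setting of [Ma]. Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open, with boundary $\Gamma$. Let $m$ and $\mu$ be nonzero locally finite Borel measures on $\mathbb R^n$, with $\mu$ supported on $\Gamma$. For an open ball $B$ of radius $r$, put
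$$
u_B=\frac1{m(B)}\int_Bu\,dm,\qquad [u]_B=\Big(\frac1{m(B)}\int_B|u|^2dm\Big)^{1/2},\qquad \rho(B)=\frac{m(B\cap\Omega)}{r\,\mu(B)}.
$$
We assume the following throughout, with constants $C_0\ge1$ and $0<\varepsilon\le1$.

- **(H1)** Every ball of radius $r$ centred on $\Gamma$ contains a point $x$ with $B(x,r/C_0)\subset\Omega$.
- **(H2)** $\mu(2B)\le C_0\mu(B)$ for balls centred on $\Gamma$.
- **(H3)** $dm=w\,dx$ on $\Omega$ with $w>0$, and $m(2B)\le C_0m(B)$ for all balls.
- **(H4)** $\rho(\Lambda B)\le C_0\Lambda^{1-\varepsilon}\rho(B)$ for $\Lambda>1$ and balls centred on $\Gamma$.
- **(H5)** If $B$ has radius $r$ and centre in $\overline\Omega$, and $v\in C^\infty(2B)$, then $(|v-v_B|)_B\le C_0r[\nabla v]_{2B}$. Also, if $D$ is open, $v_k\in C^\infty(D)$, $v_k\to0$ in $L^1(D,m)$ and $\nabla v_k\to V$ in $L^2(D,m)$, then $V=0$.

Let $A$ be a real measurable matrix on $\Omega$ with $|AV|\le C_0|V|$ and $AV\cdot V\ge|V|^2/C_0$. Put $L=-\operatorname{div}(wA\nabla)$ and $L^*=-\operatorname{div}(wA^T\nabla)$. Constants in $\lesssim$ and $\simeq$ depend only on $n$, $C_0$, $\varepsilon$ and any Lebesgue exponent involved.

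Let $\delta=\operatorname{dist}(\cdot,\Gamma)$. For $x\in\Omega$ and $\xi\in\Gamma$, put
$$
B_x=B(x,\delta(x)),\quad \rho(x)=\rho(2B_x),\quad \langle u\rangle(x)=[u]_{\frac12B_x},\quad \gamma(\xi)=\{x\in\Omega:\xi\in2B_x\},
$$
$$
\mathcal Nu(\xi)=\sup_{\gamma(\xi)}|u|,\qquad \widetilde{\mathcal N}u(\xi)=\sup_{\gamma(\xi)}\langle u\rangle,\qquad \widetilde{\mathcal A}u(\xi)=\int_{\gamma(\xi)}\langle u\rangle(x)\frac{dm(x)}{m(B_x)}.
$$
We write $\|\cdot\|_p$ for the norm of $L^p(\Gamma,\mu)$. The space $L_c^\infty$ consists of the bounded scalar or vector functions with compact support in $\Omega$. The space $\mathrm{Lip}_c$ consists of the compactly supported Lipschitz functions on $\mathbb R^n$.

Let $W_0$ be the completion of $C_c^\infty(\Omega)$ for the norm $\|\nabla u\|_{L^2(\Omega,m)}$. For $f\in L_c^\infty$ and $F\in L^2(\Omega,m)^n$, let $u=S(f,F)\in W_0$ be the solution of $Lu=wf-\operatorname{div}(wF)$, that is,
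$$
\int_\Omega A\nabla u\cdot\nabla\varphi\,dm=\int_\Omega(f\varphi+F\cdot\nabla\varphi)\,dm\qquad(\varphi\in W_0).
$$
Define $S^*$ in the same way for $L^*$. For $g\in\mathrm{Lip}_c$, the solution of the Dirichlet problem is
$$
Hg=g-S(0,A\nabla g).
$$
The operator $H$ extends to $C_c(\Gamma)$ by uniform approximation, and elliptic measure is defined by $Hg(x)=\int g\,d\omega^x$. Section 2 justifies these definitions.

Consider the following estimates, required with some $K<\infty$ for all $g\in C_c(\Gamma)$ or all $f,F\in L_c^\infty$:
$$
\begin{aligned}
&(D_p)&\|\mathcal N(Hg)\|_p&\le K\|g\|_p,\\
&(PD_p)&\|\widetilde{\mathcal N}S(f,F)\|_p&\le K\big(\|\widetilde{\mathcal A}(\delta^2f)\|_p+\|\widetilde{\mathcal A}(\delta F)\|_p\big),\\
&(PR^*_{p'})&\|\widetilde{\mathcal N}(\rho\nabla S^*(f,F))\|_{p'}&\le K\big(\|\widetilde{\mathcal A}(\rho\delta f)\|_{p'}+\|\widetilde{\mathcal A}(\rho F)\|_{p'}\big).
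\end{aligned}
$$

**Theorem 1** (Mandô [Ma]). *For $1<p<\infty$, the following are equivalent:*

- *(i) $(D_p)$;*
- *(ii) $(PD_p)$;*
- *(iii) $(PD_p)$ for $F=0$;*
- *(iv) $(PD_p)$ for $f=0$;*
- *(v) $(PR^*_{p'})$;*
- *(vi) $(PR^*_{p'})$ for $F=0$.*

### 1.2. Previous proofs

Mourgoglou, Poggi and Tolsa [MPT] proved these equivalences, apart from (iii), for uniformly elliptic operators on corkscrew domains with Ahlfors regular boundary of codimension one. As noted in [Ma], a version of (i)$\Rightarrow$(ii) in the ball occurs in work of Kenig and Pipher [KP]. The proof in [MPT] splits the Green representation into four regions. It uses a Carleson embedding, the weak reverse Hölder inequality for the Poisson kernel, and boundary Hölder continuity.

The only proof of Theorem 1 in full that I know is Mandô's. It first characterizes $(D_p)$ by a reverse Hölder inequality, and then by non-tangential estimates for the Green function. It improves $(D_p)$ to $(D_q)$ for some $q<p$, splits the solution into three parts, and absorbs the far part using boundary Hölder continuity and a Carleson-type estimate. The boundary regularity and Green function theory are quoted from works with different hypotheses and from a book in preparation.

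### 1.3. What is new

We replace that chain of arguments by two pointwise statements. Neither assumes any solvability estimate.

**Theorem 2** (domination). *Let $f,F\in L_c^\infty$ and $u=S(f,F)$. There is a nonnegative $g\in\mathrm{Lip}_c$ such that*
$$
\langle u\rangle+\langle\delta\nabla u\rangle\lesssim Hg\ \text{ in }\Omega,\qquad g\lesssim\widetilde{\mathcal A}(\delta^2f)+\widetilde{\mathcal A}(\delta F)\ \text{ on }\Gamma.
$$

**Theorem 3** (converse). *Let $g\in\mathrm{Lip}_c$. There are $f_t,F_t\in L_c^\infty$, $0<t<1$, and a bounded function $b\geq0$ with bounded support, such that at every point of $\Gamma$*
$$
\widetilde{\mathcal A}(\delta^2f_t)+\widetilde{\mathcal A}(\delta F_t)\lesssim|g|+tb,
$$
$$
\mathcal N(Hg)\lesssim\liminf_{t\to0}\widetilde{\mathcal N}S(0,F_t),\qquad \mathcal N(Hg)\lesssim\liminf_{t\to0}\widetilde{\mathcal N}S(f_t,0).
$$

These give the equivalence of (i)–(iv) at once, and (v) and (vi) follow by duality. The proof uses no Green function, reverse Hölder inequality, improvement of exponents, boundary regularity, or change of aperture. Beyond textbook facts, it quotes only the interior estimates in §2.4 and the Hardy–Littlewood maximal theorem.

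To my knowledge, Theorem 2 and this route to Theorem 1 are new. The ingredients have the following sources, although we prove each one.

- Lemma 4 is a standard telescoping argument, also used in [Ma].
- Lemma 6 is a Bourgain-type estimate [B], proved here by Moser's logarithmic test function [Mo].
- Lemma 7 adapts the classical comparison of the Green function with elliptic measure [CFMS].
- The construction of $F_t$ is an elementary variant of the approximation of Dirichlet solutions by Poisson solutions due to Mourgoglou and Poggi [MP]. They use a Varopoulos extension, whereas a plain cutoff suffices here.
- Lemma 8 is the part of tent space duality [CMS, HR] that we need, proved by the usual linearization of a supremum. We apply it as in [MPT].

## 2. Preliminaries

### 2.1. Doubling

By (H1) and (H3), $m(B\cap\Omega)\simeq m(B)$ for balls centred on $\Gamma$. The ball $2B_x$ contains a ball of radius $\delta(x)$ centred on $\Gamma$. Hence, if $\frac34B_x$ meets $\frac34B_y$, doubling gives
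$$
\delta(x)\simeq\delta(y),\qquad m(B_x)\simeq m(B_y),\qquad \rho(x)\delta(x)\simeq\frac{m(B_y)}{\mu(2B_y)}.\tag{1}
$$
Since $x\in\frac13B_z$ implies $z\in\frac12B_x$, Fubini and Cauchy–Schwarz give
$$
\int_\Omega|u||h|\,dm\lesssim\int_\Omega(|u||h|)_{\frac12B_x}\,dm(x)\le\int_\Omega\langle u\rangle\langle h\rangle\,dm.\tag{2}
$$

### 2.2. A boundary Poincaré inequality

**Lemma 4.** *If $B$ has radius $r$ and centre on $\Gamma$, and $v\in C_c^\infty(\Omega)$, then*
$$
\int_{B\cap\Omega}v^2\,dm\lesssim r^2\int_{5B\cap\Omega}|\nabla v|^2\,dm.
$$

*Proof.* Extend $v$ by zero and put $D_s(x)=s[\nabla v]_{B(x,s)}$. For $x\in B\cap\overline\Omega$, telescope the means of $v$ over the balls $B(x,2^{1-k}r)$, $k\ge0$, the first of which contains $B$. By (H5),
$$
|v(x)-v_B|\lesssim\sum_{k\ge0}D_{2^{2-k}r}(x).
$$
Let $\nu$ be either $\mu$ or $m$. For $x\in B\cap\operatorname{supp}\nu$ and $s\le4r$,
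$$
\frac{s^2}{m(B(x,s))}\lesssim\Big(\frac sr\Big)^{\varepsilon}\frac{r^2}{m(B)}\,\frac{\nu(B)}{\nu(B(x,s))}.
$$
This is trivial for $\nu=m$. For $\nu=\mu$ it follows from (H4), applied to $B(x,s)$ with $\Lambda=4r/s$, and doubling.

Also, $\int_{B(z,s)}\nu(B(x,s))^{-1}d\nu(x)\lesssim1$ for every $z$, because $B(z,s)\subset B(x,2s)$ when $x\in B(z,s)$. Fubini therefore gives
$$
\frac1{\nu(B)}\int_BD_s^2\,d\nu\lesssim\Big(\frac sr\Big)^\varepsilon E,\qquad\text{where } E=\frac{r^2}{m(B)}\int_{5B}|\nabla v|^2dm.
$$
By Minkowski's inequality, $\nu(B)^{-1}\int_{B\cap\overline\Omega}|v-v_B|^2d\nu\lesssim E$. For $\nu=\mu$ this says $v_B^2\lesssim E$, since $v=0$ on $\Gamma$. The case $\nu=m$ then finishes the proof. ∎

By Lemma 4 and the second part of (H5), $W_0$ is a Hilbert space of functions. Lemma 4 extends to $W_0$, and convergence in $W_0$ implies convergence in $L^2(B\cap\Omega,m)$ for every ball $B$. The Lax–Milgram theorem now defines $S$ and $S^*$.

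If $u=S(f,F)$ and $v=S^*(h,G)$, then
$$
\int_\Omega(hu+G\cdot\nabla u)\,dm=\int_\Omega(fv+F\cdot\nabla v)\,dm,\tag{3}
$$
because both sides equal $\int_\Omega A\nabla u\cdot\nabla v\,dm$.

### 2.3. Test functions

The following routine fact covers all the nonlinear test functions that we use.

**Lemma 5.** *Let $u=g+v$ with $g\in\mathrm{Lip}_c$ and $v\in W_0$. Let $\eta$ be Lipschitz and constant outside a ball. Let $\Phi$ be $C^1$ with bounded derivative, or let $\Phi(s)=(s-c)_+$, with $\Phi'=1_{\{s>c\}}$. If $\eta\Phi(g)$ has compact support and vanishes on $\Gamma$, then $\eta\Phi(u)\in W_0$, with gradient $\Phi(u)\nabla\eta+\eta\Phi'(u)\nabla u$.*

*Proof.* If $\psi\in\mathrm{Lip}_c$ vanishes on $\Gamma$, then $\psi|_\Omega\in W_0$: mollify $1_\Omega\operatorname{sgn}(\psi)(|\psi|-\tau)_+$, and then let $\tau\to0$. The gradients converge boundedly almost everywhere in $\Omega$.

For $\Phi\in C^1$, apply this to $\eta\Phi(g+v_k)$, where $v_k\in C_c^\infty(\Omega)$ tends to $v$ in $W_0$ and almost everywhere. For $\Phi(s)=(s-c)_+$, apply the $C^1$ case to $((s-c)_+^2+k^{-2})^{1/2}-k^{-1}$. In both cases the gradients converge in $L^2(\Omega,m)$, by Lemma 4 and dominated convergence. ∎

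For $g\in\mathrm{Lip}_c$ and $c=\sup_\Gamma g_+$, testing $L(Hg)=0$ with $(Hg-c)_+$ gives $Hg\le c$. Thus $Hg$ depends only on $g|_\Gamma$, and $H$ is a positive contraction for the supremum norms. This justifies its extension to $C_c(\Gamma)$. Similarly, testing with the negative part shows that $S^*(h,0)\ge0$ when $h\ge0$.

### 2.4. Interior estimates

Let $B\subset\Omega$ be a ball of radius $r$, and let $0<\lambda<1$. A weak solution of $Lu=0$ or $L^*u=0$ in $B$ is continuous and satisfies the local boundedness and Caccioppoli estimates
$$
\sup_{\lambda B}|u|+r[\nabla u]_{\lambda B}\le C_\lambda[u]_B.\tag{4}
$$
If $u\ge0$, it satisfies Harnack's inequality
$$
\sup_{\lambda B}u\le C_\lambda\inf_{\lambda B}u.\tag{5}
$$
Here $C_\lambda$ depends only on $\lambda$, $n$ and $C_0$.

This is the weighted De Giorgi–Nash–Moser theory, which goes back to [FKS]. See [HKM, Chapters 3 and 6] or [DFM, Section 11]. The proofs use only (H3) and (H5) inside $B$, and no property of $\Gamma$. General $\lambda$ follows from $\lambda=\frac12$ by covering and chaining within $B$.

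## 3. Proof of Theorem 2

For $y\in\Omega$, fix $\phi_y\in\mathrm{Lip}_c$ with $1_{\frac43B_y}\le\phi_y\le1_{\frac32B_y}$, and put $U_y=H\phi_y$. Then $0\le U_y\le1$. We use $U_y$ as a barrier for the part of the solution generated near $y$.

**Lemma 6.** *$U_y\gtrsim1$ on $\frac12B_y$.*

*Proof.* Choose $\xi\in\Gamma$ with $|y-\xi|=\delta(y)$. Put $r=\delta(y)/20$ and $B=B(\xi,r)$, so that $\phi_y=1$ on $6B$. Take a Lipschitz $\eta$ with $1_{5B}\le\eta\le1_{6B}$ and $|\nabla\eta|\le1/r$.

For $0<t<1$, the function $V=t+(1-t)U_y$ solves $LV=0$ and takes values in $[t,1]$. By Lemma 5, both $\eta^2(V^{-1}-1)$ and $\eta\log V$ belong to $W_0$. Testing with the first gives
$$
\int_\Omega\eta^2A\nabla\log V\cdot\nabla\log V\,dm=2\int_\Omega\eta(1-V)A\nabla\log V\cdot\nabla\eta\,dm.
$$
By Cauchy–Schwarz, $\int_\Omega\eta^2|\nabla\log V|^2dm\lesssim r^{-2}m(B)$. Applying Lemma 4 to $\eta\log V$, we get
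$$
\int_{B\cap\Omega}|\log V|^2dm\lesssim m(B).
$$
Let $B'$ be the ball of radius $r/4$ centred on the segment $[\xi,y]$ at distance $r/2$ from $\xi$. Then $B'\subset B\cap\frac{79}{80}B_y$ and $m(B')\simeq m(B)$. Hence $V\gtrsim1$ at some point of $B'$. By (5), $V\gtrsim1$ on $\frac{79}{80}B_y$, uniformly in $t$. Let $t\to0$. ∎

**Lemma 7.** *Suppose $f,F\in L_c^\infty$ vanish outside $\frac18B_y$. Put $u=S(f,F)$ and $a=[\delta^2f]_{\frac18B_y}+[\delta F]_{\frac18B_y}$. Then*
$$
\langle u\rangle+\langle\delta\nabla u\rangle\lesssim aU_y\quad\text{in }\Omega.
$$

*Proof.* Write $d=\delta(y)$. Lemma 4 gives $\int_{7B_y\cap\Omega}u^2dm\lesssim d^2\int_\Omega|\nabla u|^2dm$. Testing the equation with $u$ therefore yields
$$
\int_{7B_y\cap\Omega}u^2\,dm+d^2\int_\Omega|\nabla u|^2\,dm\lesssim a^2m(B_y).\tag{6}
$$
For $z$ in the shell $\Sigma=\frac12B_y\setminus\frac14B_y$, we have $Lu=0$ in $B(z,d/8)$. So $|u(z)|\lesssim a$ by (4) and (6). By Lemma 6, there is a constant $C\lesssim1$ with $|u|\le CaU_y$ on $\Sigma$.

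The maximum principle extends this to
$$
|u|\le CaU_y\quad\text{in }\Omega\setminus\tfrac14B_y.\tag{7}
$$
Indeed, let $v=\pm u-CaU_y$, and let $\eta$ be Lipschitz, equal to $0$ on $\frac14B_y$ and to $1$ outside $\frac12B_y$. Lemma 5, with $g=-Ca\phi_y$, gives $\varphi=\eta v_+\in W_0$. Since $v\le0$ on $\Sigma$, both $\varphi$ and $\nabla\varphi$ vanish on $\frac12B_y$, and $\nabla\varphi=1_{\{v>0\}}\nabla v$ elsewhere. The data vanish outside $\frac18B_y$, so
$$
0=\int_\Omega A\nabla v\cdot\nabla\varphi\,dm=\int_\Omega A\nabla\varphi\cdot\nabla\varphi\,dm.
$$
Thus $\varphi=0$, which proves (7).

Now fix $x\in\Omega$. If $\frac34B_x$ misses $\frac14B_y$, then $Lu=0$ in $\frac34B_x$, and $|u|\lesssim aU_y(x)$ there by (7) and (5). The conclusion at $x$ follows from (4).

Otherwise the two balls share a point $z$. Then $U_y(x)\simeq U_y(z)\gtrsim1$ by (5) and Lemma 6. Moreover $\delta(x)<5d$ and $|x-y|<4d$, so $\frac12B_x\subset7B_y$. The conclusion at $x$ follows from (6) and (1). ∎

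*Proof of Theorem 2.* By compactness and the finite Vitali covering lemma, there are finitely many points $y_j\in\Omega$ such that the balls $\frac1{24}B_{y_j}$ are disjoint and the balls $\frac18B_{y_j}$ cover the supports of $f$ and $F$. Partition the union of these supports into Borel sets $P_j\subset\frac18B_{y_j}$, and put
$$
a_j=[\delta^2f]_{\frac18B_{y_j}}+[\delta F]_{\frac18B_{y_j}},\qquad g=\sum_ja_j\phi_{y_j}.
$$
Since $u=\sum_jS(f1_{P_j},F1_{P_j})$, Lemma 7 and the linearity of $H$ give
$$
\langle u\rangle+\langle\delta\nabla u\rangle\lesssim\sum_ja_jU_{y_j}=Hg.
$$
If $x\in\frac1{24}B_{y_j}$, then $\frac18B_{y_j}\subset\frac12B_x$ and $\frac32B_{y_j}\subset2B_x$. The first inclusion gives $a_j\lesssim\langle\delta^2f\rangle(x)+\langle\delta F\rangle(x)$. The second gives $x\in\gamma(\xi)$ whenever $\xi\in\Gamma$ and $\phi_{y_j}(\xi)\ne0$. Hence
$$
a_j\phi_{y_j}(\xi)\lesssim\int_{\gamma(\xi)\cap\frac1{24}B_{y_j}}\big(\langle\delta^2f\rangle+\langle\delta F\rangle\big)(x)\,\frac{dm(x)}{m(B_x)}.
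$$
The domains of integration are disjoint, so summing over $j$ gives the bound for $g$. ∎

## 4. Proof of Theorem 3

**Step 1: the vector data.** The function $g_t=(1-\delta/t)_+\,g$ agrees with $g$ on $\Gamma$. Therefore
$$
Hg=Hg_t=g_t+S(0,-A\nabla g_t).
$$
On $\Omega$, put $F_t=-1_{\{\delta>s\}}A\nabla g_t$, with $s=s(t)>0$ so small that $\|F_t+A\nabla g_t\|_{L^2(\Omega,m)}\le t$. Then $F_t\in L_c^\infty$, and $F_t=0$ where $\delta>t$.

The difference $S(0,F_t)-(Hg-g_t)$ tends to $0$ in $W_0$, and $g_t$ eventually vanishes on each compact subset of $\Omega$. Thus $S(0,F_t)\to Hg$ in $L^2_{\rm loc}(\Omega,m)$. By (4),
$$
|Hg(x)|\lesssim\langle Hg\rangle(x)=\lim_{t\to0}\langle S(0,F_t)\rangle(x)\qquad(x\in\Omega).\tag{8}
$$

**Step 2: the scalar data.** Put $f_t=\langle F_t\rangle/\delta$. It belongs to $L_c^\infty$ and vanishes unless $\frac23s<\delta<2t$. We claim that
$$
|S(0,F_t)|\lesssim S(f_t,0)\quad\text{a.e. on }\Omega\cap\{\delta>4t\}.\tag{9}
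$$
Let $0\le h\in L_c^\infty$ vanish where $\delta\le4t$, and put $v=S^*(h,0)\ge0$. If $f_t(x)\ne0$, then $L^*v=0$ in $B_x$. Applying (4) on $\frac34B_x$ and then (5) gives $\langle\nabla v\rangle(x)\lesssim v(x)/\delta(x)$. By (3) and (2),
$$
\begin{aligned}
\Big|\int_\Omega h\,S(0,F_t)\,dm\Big|&=\Big|\int_\Omega F_t\cdot\nabla v\,dm\Big|\lesssim\int_\Omega\langle F_t\rangle\langle\nabla v\rangle\,dm\\
&\lesssim\int_\Omega f_tv\,dm=\int_\Omega h\,S(f_t,0)\,dm.
\end{aligned}
$$
Since $h$ is arbitrary, (9) follows.

For fixed $x$ and small $t$, we have $\delta>4t$ on $\frac12B_x$. So (8) and (9) give $|Hg(x)|\lesssim\liminf_{t\to0}\langle S(f_t,0)\rangle(x)$. Taking suprema over $x\in\gamma(\xi)$, here and in (8), proves both bounds for $\mathcal N(Hg)$.

**Step 3: the size of the data.** Let $b$ be the Lipschitz constant of $g$ times the indicator function of the $13$-neighbourhood of $\operatorname{supp}g$. Fix $\xi\in\Gamma$. Almost everywhere on $B(\xi,13t)\cap\Omega$,
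$$
t|F_t|\lesssim|g|+t|\nabla g|\lesssim|g(\xi)|+tb(\xi).
$$
Let $x\in\gamma(\xi)$. Both $\langle\delta F_t\rangle(x)$ and $\langle\delta^2f_t\rangle(x)$ vanish unless $\delta(x)<4t$, and in that case they involve only values of $F_t$ in $B(\xi,13t)$. Hence
$$
\widetilde{\mathcal A}(\delta^2f_t)(\xi)+\widetilde{\mathcal A}(\delta F_t)(\xi)\lesssim\big(|g(\xi)|+tb(\xi)\big)\int_{\gamma(\xi)\cap\{\delta<4t\}}\frac{\delta(x)}t\,\frac{dm(x)}{m(B_x)}.
$$
Each layer $\gamma(\xi)\cap\{R/2\le\delta<R\}$ lies in $B(\xi,2R)$, and $m(B_x)\simeq m(B(\xi,2R))$ on it. It therefore contributes $\lesssim R/t$ to the integral. Summing over $R=2^{2-k}t$, $k\geq0$, shows that the integral is $\lesssim1$. ∎

## 5. Duality

Let $M$ be the centred Hardy–Littlewood maximal operator on $(\Gamma,\mu)$. Since $\mu$ is doubling, $M$ is bounded on $L^q(\mu)$ for $1<q<\infty$ [He, Theorem 2.2].

**Lemma 8.** *Let $1<q<\infty$, and let $u\in L^2_{\rm loc}(\Omega,m)$ be scalar or vector valued.*

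*(a) For every $h\in L_c^\infty$, we have $\int_\Omega|u||h|\,dm\lesssim\|\widetilde{\mathcal N}u\|_q\|\widetilde{\mathcal A}(\rho\delta h)\|_{q'}$.*

*(b) If $\big|\int_\Omega u\cdot h\,dm\big|\le K\|\widetilde{\mathcal A}(\rho\delta h)\|_{q'}$ for every $h\in L_c^\infty$, then $\|\widetilde{\mathcal N}u\|_q\lesssim K$.*

*Proof.* (a) By (2), (1) and Fubini,
$$
\int_\Omega|u||h|\,dm\lesssim\int_\Omega\langle u\rangle\langle\rho\delta h\rangle\,\frac{\mu(2B_x)}{m(B_x)}\,dm(x)\le\int_\Gamma\widetilde{\mathcal N}u\;\widetilde{\mathcal A}(\rho\delta h)\,d\mu.
$$
Apply Hölder's inequality.

(b) Let $(x_j)$ be a dense sequence in $\Omega$, and write $B_j=B_{x_j}$. For $k\in\mathbb N$, put
$$
u_k=u1_{\{|u|\le k\}},\qquad a_j=\langle u_k\rangle(x_j),\qquad N_k=\max_{j\le k}a_j1_{2B_j\cap\Gamma}.
$$
Since $\langle u\rangle$ is continuous and cones are open, $N_k$ increases to $\widetilde{\mathcal N}u$. It therefore suffices to prove $\|N_k\|_q\lesssim K$ for each $k$.

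Write $N_k=\sum_{j\le k}a_j1_{E_j}$ with disjoint Borel sets $E_j\subset2B_j\cap\Gamma$, and discard the indices with $a_j=0$. Define $h=\sum_jh_j\in L_c^\infty$, where
$$
h_j=a_j^{q-2}\,\frac{\mu(E_j)}{m(\frac12B_j)}\,u_k1_{\frac12B_j}.
$$
Then $\int_\Omega u\cdot h\,dm=\sum_ja_j^q\mu(E_j)=\|N_k\|_q^q$.

If $\frac12B_x$ meets $\frac12B_j$, then $2B_x\subset8B_j$. Together with (1), this gives
$$
\widetilde{\mathcal A}(\rho\delta h_j)\lesssim\langle\rho\delta h_j\rangle(x_j)\,1_{8B_j}\simeq a_j^{q-1}\frac{\mu(E_j)}{\mu(2B_j)}\,1_{8B_j}.
$$
For $0\le\psi\in L^q(\mu)$, doubling gives $\mu(2B_j)^{-1}\int_{8B_j}\psi\,d\mu\lesssim M\psi$ on $E_j$. Hence
$$
\int_\Gamma\psi\,\widetilde{\mathcal A}(\rho\delta h)\,d\mu\lesssim\int_\Gamma N_k^{q-1}M\psi\,d\mu\lesssim\|N_k\|_q^{q-1}\|\psi\|_q.
$$
So $\|\widetilde{\mathcal A}(\rho\delta h)\|_{q'}\lesssim\|N_k\|_q^{q-1}$, and the hypothesis gives $\|N_k\|_q^q\lesssim K\|N_k\|_q^{q-1}$. Since $\|N_k\|_q$ is finite, the claim follows. ∎

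## 6. Proof of Theorem 1

The implications (ii)$\Rightarrow$(iii), (ii)$\Rightarrow$(iv) and (v)$\Rightarrow$(vi) are trivial. In each implication below, $K$ is the constant in the assumed estimate.

**(i)$\Rightarrow$(ii).** Let $u=S(f,F)$, and take $g$ from Theorem 2. Then
$$
\|\widetilde{\mathcal N}u\|_p+\|\widetilde{\mathcal N}(\delta\nabla u)\|_p\lesssim\|\mathcal N(Hg)\|_p\le K\|g\|_p\lesssim K\big(\|\widetilde{\mathcal A}(\delta^2f)\|_p+\|\widetilde{\mathcal A}(\delta F)\|_p\big).\tag{10}
$$

**(iii)$\Rightarrow$(i) and (iv)$\Rightarrow$(i).** Let $g\in\mathrm{Lip}_c$. Under either hypothesis, Theorem 3 and Fatou's lemma give
$$
\|\mathcal N(Hg)\|_p\lesssim K\liminf_{t\to0}\big\||g|+tb\big\|_p=K\|g\|_p.
$$
Any $g\in C_c(\Gamma)$ is a uniform limit on $\Gamma$ of functions $g_k\in\mathrm{Lip}_c$ supported in a fixed ball. Then $Hg_k\to Hg$ uniformly and $\|g_k\|_p\to\|g\|_p$. Fatou's lemma gives the same estimate for $g$.

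**(i)$\Rightarrow$(v).** Let $v=S^*(f,F)$. For a vector field $h\in L_c^\infty$, put $u=S(0,\rho h)$. By (3), Lemma 8(a) and (10),
$$
\begin{aligned}
\Big|\int_\Omega\rho\nabla v\cdot h\,dm\Big|&=\Big|\int_\Omega(fu+F\cdot\nabla u)\,dm\Big|\\
&\lesssim\|\widetilde{\mathcal A}(\rho\delta f)\|_{p'}\|\widetilde{\mathcal N}u\|_p+\|\widetilde{\mathcal A}(\rho F)\|_{p'}\|\widetilde{\mathcal N}(\delta\nabla u)\|_p\\
&\lesssim K\big(\|\widetilde{\mathcal A}(\rho\delta f)\|_{p'}+\|\widetilde{\mathcal A}(\rho F)\|_{p'}\big)\|\widetilde{\mathcal A}(\rho\delta h)\|_p.
\end{aligned}
$$
Apply Lemma 8(b) to $\rho\nabla v$ with $q=p'$.

**(vi)$\Rightarrow$(iv).** Let $u=S(0,F)$. For a scalar $h\in L_c^\infty$, put $v=S^*(h,0)$. By (3), Lemma 8(a) and (vi),
$$
\Big|\int_\Omega uh\,dm\Big|=\Big|\int_\Omega F\cdot\nabla v\,dm\Big|\lesssim\|\widetilde{\mathcal A}(\delta F)\|_p\|\widetilde{\mathcal N}(\rho\nabla v)\|_{p'}\le K\|\widetilde{\mathcal A}(\delta F)\|_p\|\widetilde{\mathcal A}(\rho\delta h)\|_{p'}.
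$$
Apply Lemma 8(b) to $u$ with $q=p$. This completes the proof. ∎

**Remark.** The proof shows that the best constants in (i)–(vi) are comparable. Moreover, Theorems 2 and 3 hold at every point of $\Gamma$, and the equivalence of (i)–(iv) does not use Section 5. Those four statements therefore remain equivalent when $\|\cdot\|_p$ is replaced by the (quasi)norm of $L^p(\Gamma,\sigma)$, for any $0<p<\infty$ and any locally finite Borel measure $\sigma$ on $\Gamma$.

## References

[B] J. Bourgain, *On the Hausdorff dimension of harmonic measure in higher dimension*, Invent. Math. 87 (1987), 477–483.

[CFMS] L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, *Boundary behavior of nonnegative solutions of elliptic operators in divergence form*, Indiana Univ. Math. J. 30 (1981), 621–640.

[CMS] R. Coifman, Y. Meyer and E. M. Stein, *Some new function spaces and their applications to harmonic analysis*, J. Funct. Anal. 62 (1985), 304–335.

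[DFM] G. David, J. Feneuil and S. Mayboroda, *Elliptic theory in domains with boundaries of mixed dimension*, Astérisque 442 (2023); arXiv:2003.09037.

[FKS] E. Fabes, C. Kenig and R. Serapioni, *The local regularity of solutions of degenerate elliptic equations*, Comm. Partial Differential Equations 7 (1982), 77–116.

[He] J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, 2001.

[HKM] J. Heinonen, T. Kilpeläinen and O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Dover, 2006.

[HR] T. Hytönen and A. Rosén, *On the Carleson duality*, Ark. Mat. 51 (2013), 293–313.

[KP] C. Kenig and J. Pipher, *The Neumann problem for elliptic equations with nonsmooth coefficients: Part II*, Duke Math. J. 81 (1995), 227–250.

[Ma] L. Mandô, *Solvability of the Poisson-Dirichlet problem in domains with boundaries of mixed dimension*, arXiv:2608.03373 (2026).

[Mo] J. Moser, *On Harnack's theorem for elliptic differential equations*, Comm. Pure Appl. Math. 14 (1961), 577–591.

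[MP] M. Mourgoglou and B. Poggi, *The Dirichlet problem as the boundary of the Poisson problem: A sharp approximation result*, arXiv:2602.07560 (2026).

[MPT] M. Mourgoglou, B. Poggi and X. Tolsa, *Solvability of the Poisson-Dirichlet problem with interior data in $L^{p'}$-Carleson spaces and its applications to the $L^p$-regularity problem*, J. Eur. Math. Soc.; arXiv:2207.10554.
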